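\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\sE}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ent}{Ent}

\title{The universal correction to current fluctuations\\ in non-gradient lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

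\begin{document}
\maketitle

\begin{abstract}
We study exclusion processes on a ring with positive finite-range rates that are reversible for the Bernoulli measures. Without assuming the gradient condition, we prove the formula predicted in 2008 by Appert-Rolland, Derrida, Lecomte and van Wijland for the finite-size correction to the cumulant generating function of the current, jointly with the activity. Under a concavity condition on the transport coefficients we also reach the thermodynamic limit, where the correction becomes a non-analytic term of order $|\lambda|^3$ with an explicit constant.
\end{abstract}

\section{Introduction}

The cumulant generating function of the current plays the role of a free energy for the trajectories of a diffusive system. Macroscopic fluctuation theory \cite{BDGJL,BD} expresses its leading order through two transport coefficients, the diffusivity $D(\rho)$ and the conductivity $\sigma(\rho)$. One might expect the next order to depend on the microscopic dynamics in a more detailed way.

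In 2008, Appert-Rolland, Derrida, Lecomte and van Wijland \cite{ADLW} predicted that it does not. Let $Q_t$ be the sum of the displacements of all particles on a ring of $L$ sites, and let $\Lambda(\lambda)=\lim_{t\to\infty} t^{-1}\log\langle e^{\lambda Q_t}\rangle$. Their formula \cite[Eq.~(74)]{ADLW}, proposed for arbitrary diffusive systems, states that for $\lambda$ of order $1/L$
\begin{equation}\label{eq:ADLW}
\Lambda(\lambda)-\frac{\lambda^2}{2}\Lambda''(0)\approx\frac{D}{L^2}\,\cF\Big(\frac{\sigma\sigma''}{16D^2}L^2\lambda^2\Big),
\end{equation}
with the universal function
\[
\cF(u)=-4\sum_{n\ge1}\Big(n\pi\sqrt{n^2\pi^2-2u}-n^2\pi^2+u\Big),\qquad u<\pi^2/2 .
\]
If $\sigma''<0$, the behaviour of $\cF$ at $-\infty$ suggests that in the thermodynamic limit
\begin{equation}\label{eq:cubic}
\frac{\Lambda(\lambda)}{L}\approx\frac{\sigma}{2}\lambda^2+\frac{\sqrt2\,|\sigma\sigma''|^{3/2}}{24\pi D^2}\,|\lambda|^3\qquad(\lambda\to0).
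\end{equation}
The same function governs the activity, that is, the total number of jumps. Jack, Thompson and Sollich \cite{JTS} interpreted the singularity at zero bias as a transition to a hyperuniform phase.

For the symmetric simple exclusion process these formulas were obtained in \cite{ADLW} by the Bethe ansatz, following earlier work of Lebowitz and Spohn \cite{LS}. Weak asymmetry was added in \cite{PM}. For other models the derivation is a Gaussian path integral with an ultraviolet cutoff.

The simple exclusion process satisfies the gradient condition: its microscopic current is a discrete derivative. Generic rates violate this condition, and then even $D$ is known only through an infinite-dimensional variational problem. The method of Varadhan \cite{V} and Quastel \cite{Q} has given the hydrodynamic limit \cite{FUY}, the equilibrium fluctuations \cite{F} and large deviation principles \cite{BFG} for such lattice gases. More recently, Funaki, Gu and Wang \cite{FGW} approximated $D$ by local functions with an algebraic rate. This has led to results on the variance decay \cite{GY}, on additive functionals \cite{GYZ} and on quadratic fluctuations \cite{GZ}. These works concern typical fluctuations or leading-order large deviations, while \eqref{eq:ADLW} is a correction of relative size $1/L$ to a large deviation rate.

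We prove both \eqref{eq:ADLW} and \eqref{eq:cubic} for the full one-dimensional class of \cite{FUY,FGW}. To our knowledge, neither was known for any non-gradient model.

\subsection{Main results}

Let $\eta_x\in\{0,1\}$ be the occupation variables and $(\tau_xf)(\eta)=f(\eta_{x+\cdot})$ the translations. We write $f^x$ for $f$ evaluated after exchanging $\eta_x$ and $\eta_{x+1}$, and set
\[
\nabla_xf=f^x-f,\qquad d_x=\eta_x-\eta_{x+1},\qquad [f]=\sum_x\tau_xf .
\]
Fix a local function $c>0$ that does not depend on $\eta_0,\eta_1$, and let $c_x=\tau_xc$. The process with generator $\cL=\sum_xc_x\nabla_x$ is reversible for every Bernoulli measure $\mu_\rho$. For local $f$, the function $p_f=d_0+\nabla_0[f]$ is local. The transport coefficients and the mean activity are
\begin{equation}\label{eq:sigma}
\sigma(\rho)=\inf_{f\text{ local}}E_\rho[c\,p_f^2],\qquad \chi(\rho)=\rho(1-\rho),\qquad D=\frac{\sigma}{2\chi},\qquad \kappa(\rho)=E_\rho[c\,d_0^2].
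\end{equation}
One has $\min c\le D\le\max c$, and $D\in C^\infty([0,1])$ by a theorem of Bernardin \cite{B}.

Consider $N$ particles on $\Z/L\Z$, and let $K_t$ be the number of jumps up to time $t$. The joint generating function
\[
\Lambda_{L,N}(\lambda,s)=\lim_{t\to\infty}\frac1t\log\big\langle e^{\lambda Q_t+sK_t}\big\rangle
\]
is the Perron--Frobenius eigenvalue of
\begin{equation}\label{eq:tilted}
\cL_{\lambda,s}h=\sum_xc_x\big(e^{\lambda d_x+sd_x^2}h^x-h\big).
\end{equation}
We fix $\rho\in(0,1)$ and $a,b\in\R$, and put
\[
W=\tfrac12a^2\sigma+b\kappa .
\]
The concavity condition is that for some $\gamma>0$
\begin{equation}\label{eq:C}
W(u)\le W(\rho)+W'(\rho)(u-\rho)-\gamma(u-\rho)^2\qquad\text{for all }u\in[0,1].
\end{equation}
When no argument is shown, $\chi$, $D$ and $W''$ are evaluated at $\rho$.

\begin{theorem}[Finite-size correction]\label{thm:ring}
There is $\delta_0=\delta_0(c,\rho)>0$ with the following property. Assume either that $a^2+|b|\le\delta_0$ or that \eqref{eq:C} holds. If $L\to\infty$ and $N/L\to\rho$, then
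\begin{equation}\label{eq:ring}
L^2\Lambda_{L,N}\Big(\frac aL,\frac b{L^2}\Big)=L\,W\Big(\frac NL\Big)-\frac{\chi W''}{2}+D\,\cF\Big(\frac{\chi W''}{4D}\Big)+o(1).
\end{equation}
The first two terms on the right add up to $\frac12a^2\partial_\lambda^2\Lambda_{L,N}(0,0)+b\,\partial_s\Lambda_{L,N}(0,0)+o(1)$.
\end{theorem}

\begin{theorem}[Thermodynamic limit]\label{thm:TL}
Assume \eqref{eq:C}. If $\eps\to0$, $\eps L\to\infty$ and $N/L\to\rho$, then
\begin{equation}\label{eq:TL}
\frac1L\Lambda_{L,N}(a\eps,b\eps^2)=\eps^2\,W\Big(\frac NL\Big)+\frac{\sqrt2}{3\pi}\,\frac{|\chi W''|^{3/2}}{\sqrt D}\,\eps^3+o(\eps^3).
\end{equation}
\end{theorem}

Some comments are in order.

\begin{itemize}
\item[\bf 1.] For $b=0$ the two theorems are \eqref{eq:ADLW} and \eqref{eq:cubic}. For $a=0$, Theorem \ref{thm:TL} gives the $s^{3/2}$ singularity of the activity. The case $c=1$ agrees with \cite[Eqs.~(57), (61), (62)]{ADLW}. Theorem \ref{thm:TL} puts no upper bound on $L$, so one may let $L\to\infty$ first.

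\item[\bf 2.] Some restriction on $(a,b)$ is expected, because a large bias can produce an inhomogeneous density profile \cite{BDGJL,BD}. For every choice of rates and every $(a,b)\ne(0,0)$ with $b\ge0$, condition \eqref{eq:C} holds on a non-empty open set of densities. Indeed, it is open in $\rho$, and it holds at a maximum point of $W-\gamma\chi$ for small $\gamma$.

\item[\bf 3.] Our results concern the generating function at real arguments. We do not prove that \eqref{eq:ring} can be differentiated term by term, which would give the asymptotics of each higher cumulant. The product structure of $\mu_\rho$ is used in the proof, and interacting Gibbs measures are not covered.
\end{itemize}

\subsection{Outline of the proof}

\noindent{\bf General ideas.} Throughout, $(\lambda,s)=(a\eps,b\eps^2)$, with $\eps=1/L$ in Theorem \ref{thm:ring}, and
\[
g=-\tfrac12\chi W''.
\]
The bias acts on the density as the potential $\eps^2W$. Expanding $W$ to second order turns each density mode into a harmonic oscillator of frequency $\sqrt{D^2k^4+4\eps^2gDk^2}$. The corrections in \eqref{eq:ring} and \eqref{eq:TL} are sums of zero-point energies, like the Lee--Huang--Yang term of a Bose gas with healing length $1/\eps$. Two features of non-gradient systems stand in the way of this picture. The conductivity is not the mean of a local function, and the antisymmetric part of \eqref{eq:tilted} does not preserve the Bernoulli measures.

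\medskip\noindent{\bf The corrector.} We conjugate \eqref{eq:tilted} with $e^{\lambda[f_r]}$, where $f_r$ is an almost optimal function in \eqref{eq:sigma} of range $r\ll1/\eps$. The error in $\sigma$ must be $o(\eps)$, so an unspecified algebraic rate as in \cite{FGW} is not enough. We prove the rate $r^{-11/4}$, uniformly in the density, and take $r\approx\eps^{-3/8}$. The proof is an iteration by compactness, in the manner of Avellaneda and Lin \cite{AL}, carried out on chaos coefficients modulo translations as used in \cite{LaY,B}.

\medskip\noindent{\bf Coarse graining.} The symmetric part of the conjugated operator is $\cL$ plus a potential, up to small errors. We replace this potential by a function of the density in windows of length $\alpha/\eps$, with $\alpha$ small. This is a version for quadratic forms of the second-order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}, and it uses their doubling of windows.

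\medskip\noindent{\bf Upper bounds.} The eigenvalue is bounded above by that of the symmetric part. In the thermodynamic limit we localize to cells with Neumann boundary conditions \cite{LiY}. The cells are longer than the healing length and the quadratic Hamiltonian is diagonalized in the Neumann basis, as done for the Bose gas in \cite{HHNST}.

\medskip\noindent{\bf Lower bounds.} Here the antisymmetric part matters. To leading order it translates density fluctuations at a constant speed. We cancel this effect exactly by moving the trial state once around the ring and averaging.

\medskip\noindent{\bf Organization of the proof.} Section \ref{sec:prel} contains the known results that we use. The corrector is built in Section \ref{sec:corr}, and the potential is coarse grained in Section \ref{sec:cg}. Sections \ref{sec:gauss} and \ref{sec:trial} provide the tools for the upper and lower bounds. The theorems are proved in Sections \ref{sec:ring} and \ref{sec:TL}.

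\medskip\noindent{\bf Notation.} Constants may depend on $c,a,b$ and on fixed test functions, and $A\lesssim B$ means $A\le CB$. A \emph{sector} is the set of configurations on a ring or an interval with a given number of particles, equipped with the uniform measure. The symbols $E$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm for a sector or a Bernoulli measure, and a subscript $\rho$ indicates $\mu_\rho$. We write
\[
\cE(f,h)=\tfrac12\sum_xE[c_x\nabla_xf\,\nabla_xh],\qquad \cE(f)=\cE(f,f).
\]
A superscript $0$ on $\cE$ or $\cL$ means $c=1$. For an interval $J$, the form $\cE_J$ contains only the bonds inside $J$, with $c_x$ replaced by $\min c$ if it depends on sites outside $J$. The number of particles in $J$ is $N_J$, and $P_J$ is the average over permutations of the sites of $J$. A function $\theta$ is \emph{odd at $x$} if $\theta^x=-\theta$, and in that case
\begin{equation}\label{eq:odd}
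E[\theta\,\nabla_xh]=-2E[\theta h].
\end{equation}

\section{Preliminaries}\label{sec:prel}

\subsection{Functional Inequalities}

In every sector of an interval $J$ the logarithmic Sobolev inequality
\begin{equation}\label{eq:LSI}
\Ent(\psi^2)\le C|J|^2\cE^0_J(\psi)
\end{equation}
holds with a universal constant \cite{Y,CMR}. Here $\Ent(F)=E[F\log(F/E[F])]$. We combine it with the entropy inequality $E[\psi^2X]\le\Ent(\psi^2)+\|\psi\|^2\log E[e^X]$. It also implies the Poincar\'e inequality
\begin{equation}\label{eq:P}
\|\psi-P_J\psi\|^2\le C|J|^2\cE^0_J(\psi).
\end{equation}
If $F\ge0$ depends on at most half of the sites of $J$, then
\begin{equation}\label{eq:ens}
E[F\mid N_J=n]\le C\,E_{n/|J|}[F]
\end{equation}
with a universal constant. To see this, write the density of one marginal with respect to the other as a ratio of two binomial probabilities. The denominator is taken at the mode, and the largest probability of a binomial law with variance $v$ is comparable to $(1+v)^{-1/2}$.

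\subsection{Corrected Test Functions}

Let $\omega\in L^2(\mu_\rho)$ be odd at $0$, and assign the increment $\tau_x\omega$ to an exchange across the bond $(x,x+1)$. One calls $\omega$ \emph{closed} if, almost surely, the increments add up to zero along every finite closed path of exchanges. We use Varadhan's characterization in the form proved in \cite[Section 4]{FUY}: for $\rho\in(0,1)$, every closed $\omega$ lies in the $L^2(\mu_\rho)$-closure of
\[
\mathcal G=\{t\,d_0+\nabla_0[f]:t\in\R,\ f\text{ local}\}.
\]

\begin{lemma}\label{lem:FD}
For $\delta>0$ there are a local function $f$ and finitely many local functions $\theta_y$, with $\theta_y$ odd at $y$ and $\sum_y\theta_y=0$, such that
$\|cp_f-Dd_0-\sum_y\tau_{-y}\theta_y\|_\rho<\delta$.
\end{lemma}

\begin{proof}
Let $p$ minimize $E_\rho[cp^2]$ in the closure of $\{p_f\}$. Both $cp$ and $d_0$ are orthogonal to all $\nabla_0[f]$, and $E_\rho[cp\,d_0]=\sigma=D\|d_0\|_\rho^2$. Thus $cp-Dd_0\perp\mathcal G$.

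Let $\mathcal C$ be the space of all sums $\sum_y\tau_{-y}\theta_y$ as in the statement. Take a closed path $\eta^{(0)},\dots,\eta^{(n)}$ of configurations in a finite window, with $i$th exchange at $x_i$, and a local function $F$ of the sites outside the window. Then $\theta_y=F\sum_{i:x_i=y}(1_{\eta^{(i-1)}}-1_{\eta^{(i)}})$ is an admissible family. Testing against these families shows that every odd $\omega\perp\mathcal C$ is closed, and hence orthogonal to $cp-Dd_0$. Therefore $cp-Dd_0\in\overline{\mathcal C}$.
\end{proof}

Let $\ell\to\infty$ and $\rho_\ell\to\rho\in(0,1)$. We work on $\Z$ with $\mu_{\rho_\ell}$, or in a sector of density $\rho_\ell$ on a ring or an interval $I$ of length $\ell$. In the last case $\cE$ means $\cE_I$. Put
\[
\xi_x=\frac{\eta_x-\rho_\ell}{\sqrt{\chi(\rho_\ell)}},\qquad Y(e)=\ell^{-1/2}\sum_xe(x/\ell)\,\xi_x .
\]
Suppose that functions $G$ and $U_x$ depend only on an interval of length $O(\ell)$, and that $U_x=0$ for $x$ outside it. We call $(G,U)$ \emph{regular} if changing one occupation variable changes $U_x$ by $O(\ell^{-2})$ and, uniformly,
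\[
|U_x|\lesssim\ell^{-3/2},\qquad|\nabla_xG-U_xd_x|+|U_{x+1}-U_x|\lesssim\ell^{-2},\qquad|\nabla_yU_x|\lesssim\ell^{-3}.
\]
The main examples are the \emph{cylinder functions} $G=G(Y(e_1),\dots,Y(e_K))$, with smooth $e_k$ and $G\in C_b^\infty(\R^K)$. For these we always take
\begin{equation}\label{eq:U}
U_x=\chi(\rho_\ell)^{-1/2}\ell^{-3/2}\sum_k\partial_kG\;e_k'(x/\ell).
\end{equation}
For a local function $f$ let
\[
G_f=G+\sum_yU_y\,\tau_yf=G+O(\ell^{-1/2}).
\]
On an interval we omit the terms that do not fit into it.

\begin{lemma}\label{lem:test}
Let $(G,U)$ be regular, and let $\delta,f$ be as in Lemma \ref{lem:FD}. Then, uniformly in $h$,
\[
|\cE(G_f,h)-D\cE^0(G,h)|\le(C\delta+o(1))\,\ell^{-1}\Big(\sum_x\|\nabla_xh\|^2\Big)^{1/2}.
\]
The sum contains $O(\ell)$ bonds, and $C$ does not depend on $\delta$ or $f$.
\end{lemma}

\begin{proof}
Regularity gives $\nabla_xG_f=U_x\tau_xp_f+O(\ell^{-2})$. Let $U_z^\circ=U_z+O(\ell^{-2})$ be $U_z$ evaluated after emptying a large fixed neighbourhood of $z$. By \eqref{eq:odd},
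\[
\sum_{x,y}E\big[U^\circ_{x-y}\,\tau_{x-y}\theta_y\,\nabla_xh\big]=-2\sum_zE\Big[h\,U_z^\circ\,\tau_z\sum_y\theta_y\Big]=0 .
\]
The difference of the two forms is therefore $\frac12\sum_xE[R_x\nabla_xh]$, where
\begin{align*}
R_x&=c_x\nabla_xG_f-D\nabla_xG-\sum_yU^\circ_{x-y}\tau_{x-y}\theta_y\\
&=U_x\,\tau_x\Big(cp_f-Dd_0-\sum_y\tau_{-y}\theta_y\Big)+O(\ell^{-2}).
\end{align*}
Hence $\|R_x\|\le(C\delta+o(1))\ell^{-3/2}$, and the claim follows from the Cauchy--Schwarz inequality. On an interval we keep only the indices $z=x-y$ away from the ends. This leaves $O(1)$ exceptional bonds, on which $R_x=O(\ell^{-3/2})$.
\end{proof}

\subsection{The Quadratic Hamiltonian}\label{sec:quad}

Let $(e_k)_{k\ge1}$ be a real orthonormal basis of non-constant eigenfunctions of the Laplacian, either on the unit circle or on $[0,1]$ with Neumann conditions. Put $\omega_k=D\|e_k'\|_2^2$. In a sector, the partial sums of $\ell^{-1/2}\xi_x$ converge to a Brownian bridge, and all their moments are bounded by Hoeffding's inequality. In particular the $Y(e_k)$ converge to independent standard Gaussians $y_k$, whose expectation we denote by $\mathbf E$. Let
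\[
\HH=\sum_k\omega_k\,a_k^*a_k,\qquad a_k=\partial_{y_k},\qquad a_k^*=y_k-\partial_{y_k}.
\]
For a cylinder function of these modes, Taylor's formula and the law of large numbers for $d_x^2$ give
\begin{equation}\label{eq:SSEP}
\big\|D\ell^2\cL^0G+(\HH G)(Y)\big\|\to0 .
\end{equation}

For a bounded real symmetric operator $A$ on the closed span of the $e_k$, define the quadratic form $q_A=\sum_{k,l}A_{kl}(y_ky_l-\delta_{kl})$, and let $\mathfrak e(A)$ be the infimum of $\HH+q_A$ on unit vectors. In normal order, each term of $q_A$ has a factor $a_k$ on the right or $a_k^*$ on the left. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:formbound}
\pm q_A\le C\Big(\sum_k\omega_k^{-1}\|Ae_k\|_2^2\Big)^{1/2}(1+\HH).
\end{equation}
For one mode and $4g>-\omega$, the operator $\omega a^*a+g(y^2-1)$ has a Gaussian ground state with energy
\begin{equation}\label{eq:one}
\mathfrak e_\omega(g)=\tfrac12\big(\sqrt{\omega^2+4g\omega}-\omega-2g\big).
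\end{equation}
Suppose that $4g>-\min_k\omega_k$. Since $\sum_k\omega_k^{-1}<\infty$, we obtain $\mathfrak e(g)=\sum_k\mathfrak e_{\omega_k}(g)$. Applying this to $g/(1-\delta)$ shows that $\HH+q_g\ge\delta\HH-C$ for small $\delta>0$. Together with \eqref{eq:formbound} and dominated convergence, this gives
\begin{equation}\label{eq:cont}
\mathfrak e(A_n)\to\mathfrak e(g)\qquad\text{if }A_n\to g\cdot\mathrm{Id}\text{ strongly}.
\end{equation}
On the circle the values $\omega=4\pi^2Dn^2$ each occur twice, so
\begin{equation}\label{eq:ecircle}
-\mathfrak e(g)=D\,\cF\big(-g/(2D)\big).
\end{equation}
On the interval $\omega_k=\pi^2Dk^2$. For $g>0$ a Riemann sum gives
\begin{equation}\label{eq:einterval}
\lim_{t\to\infty}\frac{-\mathfrak e(tg)}{t^{3/2}}=\frac1{2\pi}\int_0^\infty\Big(Dk^2+2g-\sqrt{D^2k^4+4gDk^2}\Big)\dd k=\frac{4g^{3/2}}{3\pi\sqrt D},
\end{equation}
which is the constant in \eqref{eq:TL}.

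\section{The Corrector}\label{sec:corr}

From now on $\beta=11/4$. All constants in this section are uniform in the density.

\begin{lemma}\label{lem:corr}
For every large dyadic integer $r$ there is a local function $f_r$, independent of the density, such that $p_r=p_{f_r}$ depends only on the sites in $[-3r,3r]$ and has the following properties.
\begin{itemize}
\item[(a)] $\|p_r\|_\infty\lesssim r^2$.
\item[(b)] For all $u\in[0,1]$, we have $\|p_{2r}-p_r\|_u^2\lesssim r^{-\beta}$ and $0\le E_u[cp_r^2]-\sigma(u)\lesssim r^{-\beta}$.
\item[(c)] For each $u\in(0,1)$ there is a function $\zeta_r$ of the sites in $[-Cr,Cr]$, odd at $0$, such that $\|\zeta_r-cp_r\|_u^2\lesssim r^{-\beta}$ and $[\zeta_r]=0$ on every ring of length at least $4Cr$.
\item[(d)] If $J\supset[-3r,4r]$ is an interval with $|J|\le32r$ and $P_Jw=0$, then in every sector
\[
\frac1r\sum_{0\le x<r}E[w^2\,\tau_xp_r^2]\lesssim r^4\cE_J^0(w).
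\]
\end{itemize}
\end{lemma}

We obtain $f_r$ by integrating the current $j=cd_0$ along a truncated semigroup. The rate comes from the decay of the total current correlation, which we study first.

\subsection{Chaos Expansion and Locality}

Fix a density $u\in(0,1)$. The products $\xi_B=\prod_{x\in B}\xi_x$, over finite sets $B\subset\Z$, form an orthonormal basis of $L^2(\mu_u)$. Write $f=\sum_B\hat f(B)\xi_B$. Functions of $B$, such as $\diam B$ and $\rad B=\max_{x\in B}|x|$, act by multiplying the coefficients.

Let $\cH$ be the $\ell^2$ space over the translation classes of non-empty finite sets, with norm $\tn{\cdot}$. A local function defines the element $B\mapsto\sum_x\hat f(B+x)$ of $\cH$, and the inner product is $\ip{f,h}=\sum_x\mathrm{Cov}_u(f,\tau_xh)$. For $w\in\cH$ set
\[
\nabla_0[w]=\sum_B\big(w(B^{0,1})-w(B)\big)\xi_B,\qquad\sE(w,w')=\tfrac12E_u\big[c\,\nabla_0[w]\,\nabla_0[w']\big],
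\]
where $B^{x,y}$ is the image of $B$ under the transposition of $x$ and $y$. This form is closed, and $\sE(f,h)=-\ip{\cL f,h}$ for local functions. At most four nearest-neighbour exchanges change the diameter of a given set, so slow cutoffs in the diameter show that local functions are a form core. For centred $z$ and $0<\delta\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:embed}
\tn z+\|\nabla_0[z]\|_u\lesssim\delta^{-1}\|e^{\delta\rad}z\|_u .
\end{equation}

Let $S_t=e^{t\cL}$, and let $S_t^{(r)}$ be the semigroup of $\cL^{(r)}=\sum_{|x|\le r}c_x\nabla_x$. We also write $S_t$ for the semigroup of $\sE$ on $\cH$.

\begin{lemma}\label{lem:davies}
For small $\delta>0$, the semigroups $S_t$ and $S_t^{(r)}$ have norm at most $e^{C\delta^2t}$ with respect to $\|e^{\delta\rad}\cdot\|_u$. The same holds for $S_t$ with respect to $\tn{e^{\delta\diam}\cdot}$. Moreover,
\begin{equation}\label{eq:trunc}
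\|e^{\delta\rad/2}(S_t-S_t^{(r)})j\|_u+\|(\cL-\cL^{(r)})S^{(r)}_tj\|_u\lesssim(1+t)\,e^{C\delta^2t-\delta r/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use Davies' method \cite{Da}. Let $\omega=e^{\delta\min(\rad,M)}$. Each set has at most four exchanges that change $\omega$. Hence
\[
\omega^{\mp1}\nabla_x(\omega^{\pm1}h)=\nabla_xh+e_x^\pm,\qquad\sum_x\|e_x^\pm\|_u^2\lesssim\delta^2\|h\|_u^2 .
\]
These functions only involve sets that meet $\{x,x+1\}$. Multiplication by $c_x$ preserves this property and changes such sets only near $x$. On their span, $\omega c_x\omega^{-1}-c_x$ therefore has norm $O(\delta)$. For small $\delta$ we conclude that $\cE(\omega h,\omega^{-1}h)\ge-C\delta^2\|h\|_u^2$. The weighted bound follows from Gr\"onwall's lemma and $M\to\infty$. The same proof applies to $\cL^{(r)}$, and to $\sE$ with $\diam$ in place of $\rad$.

Only $O(1)$ bonds, all at distance at least $r$ from the origin, contribute to $(\cL-\cL^{(r)})S_t^{(r)}j$. Its norm is thus $O(e^{C\delta^2t-\delta r})$. By Duhamel's formula, $\|(S_t-S_t^{(r)})j\|_u\lesssim te^{C\delta^2t-\delta r}$. Interpolation with the weighted bound gives \eqref{eq:trunc}.
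\end{proof}

By \eqref{eq:embed}, the function $e^{t\cL}j$ defines an element of the domain of $\sE$. It solves the evolution equation when tested against local functions, so the two meanings of $S_tj$ agree.

Call $w\in\cH$ \emph{neutral} if for each $n$ its values on the classes with $|B|=n$ add up to zero. A centred local function is neutral exactly when it has mean zero under all Bernoulli measures. Thus $S_t^{(r)}j$ is neutral. Letting $r\to\infty$ in \eqref{eq:trunc} shows that $S_tj$ is neutral too.

\subsection{Decay of the Current Correlation}

Write $\tn w_\ell=\tn{e^{\diam/\ell}w}$.

\begin{lemma}\label{lem:step}
There is $C_0$ with the following property. For each $K\ge1$ there is $\ell_0$ such that, for all $\ell\ge\ell_0$, all $u\in(0,1)$ and all neutral $w$,
\[
\tn{S_{K^2\ell^2}w}\le C_0K^{-5/2}\tn w_\ell .
\]
\end{lemma}

\begin{proof}
Take any sequences $\ell\to\infty$ and $u_\ell\to u\in[0,1]$, and neutral $w_\ell$ with $\tn{w_\ell}_\ell=1$. Put $v_\ell(t)=S_{t\ell^2}w_\ell$. It suffices to show that $\limsup\tn{v_\ell(K^2)}\le CK^{-5/2}$ along a subsequence, with $C$ depending only on $c$. By Lemma \ref{lem:davies} and the spectral theorem,
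\begin{equation}\label{eq:apriori}
\tn{v_\ell(t)}_\ell\le e^{Ct},\qquad\ell^2\sE(v_\ell(t))\le1/t,\qquad\tn{\partial_tv_\ell(t)}\le1/t .
\end{equation}

\medskip\noindent\emph{Compactness.} A class with $|B|=n$ is determined by its $n-1$ gaps. Dividing the gaps by $\ell$ and multiplying the values by $\ell^{(n-1)/2}$, we embed $\cH$ isometrically, by step functions, into $\cH_\infty=\bigoplus_{n\ge1}L^2(\R_+^{n-1})$. One gap can be increased by at most $n$ exchanges. Hence \eqref{eq:apriori} gives a discrete $H^1$ bound and spatial tightness in each degree $n$.

To control high degrees, let $R\ge1$ be an integer and $y=2R+1$. The transposition of $0$ and $y$ is a product of fewer than $2y$ exchanges, so
\[
\sum_B|v(B^{0,y})-v(B)|^2\lesssim R^2\sE(v).
\]
Distinct sets $B\ni0$ with $\diam B\le R$ give distinct classes $B^{0,y}$, because $y$ is their rightmost point. Each class has $|B|$ representatives containing $0$. Summing over classes, we find
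\[
\sum_{\diam B\le R}|B|\,v(B)^2\lesssim R^2\sE(v)+\tn v^2 .
\]
Taking for $R$ a large multiple of $\ell$ gives tightness in the degree. Along a subsequence, $v_\ell(t)$ therefore converges in $\cH_\infty$ to some $v(t)$, locally uniformly in $t>0$, and $w_\ell$ converges weakly to some $w$. We have $\|e^{\diam}w\|\le1$, and each component $w^{(n)}$ has integral zero. We regard the components as symmetric translation-invariant functions on $\R^n$.

\medskip\noindent\emph{The limiting equation.} For real $e\in C_c^\infty(\R)$ let
\[
G=\prod_x(1+it_x\xi_x),\qquad t_x=\ell^{-1/2}e(x/\ell).
\]
Then $\ell^{-1/2}G$ converges in $\cH_\infty$ to $\Phi$, where $\Phi^{(n)}=i^n\int\prod_{k=1}^ne(x_k+z)\dd z$. The coefficient of $\xi_B$ in $\cL^0G$ is $i^{|B|}$ times
\[
\sum_{x\in B}(t_{x+1}-2t_x+t_{x-1})\prod_{y\in B\setminus\{x\}}t_y-\sum_{\{x,x+1\}\subset B}(t_{x+1}-t_x)^2\prod_{y\in B\setminus\{x,x+1\}}t_y .
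\]
The second sum has $\ell^2$ norm $O(\ell^{-5/2})$ as a function of $B$. Since $\tn h\lesssim\ell^{1/2}\|h\|$ for functions of $O(\ell)$ consecutive sites, $\ell^{3/2}\cL^0G$ converges to $\Delta\Phi$.

If $0<u<1$, then $G$ is regular with $U_x=i\chi(u_\ell)^{-1/2}\ell^{-3/2}e'(x/\ell)G$. We apply Lemma \ref{lem:test} to $[h]$ for local $h$, and extend by density. With $D=D(u)$ this gives
\begin{equation}\label{eq:graph}
\big|\ell^2\sE(\ell^{-1/2}G_f,h)+D\ip{\ell^{3/2}\cL^0G,h}\big|\le(C\delta+o(1))\,\ell\,\sE(h)^{1/2}.
\end{equation}
Also $\tn{\ell^{-1/2}(G_f-G)}\to0$. If $u$ is $0$ or $1$, let $D$ be the value of $c$ on the empty or full configuration, respectively. The identity
\[
\nabla_xG=i(t_{x+1}-t_x)(\xi_x-\xi_{x+1})\prod_{y\ne x,x+1}(1+it_y\xi_y)
\]
and independence show that $\|(c_x-D)\nabla_xG\|\lesssim\ell^{-3/2}(\|c-D\|_{u_\ell}+\ell^{-1/2})$. So \eqref{eq:graph} holds in this case with $f=0$.

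We insert $h=v_\ell(t)$, integrate in time, and let $\ell\to\infty$ and then $\delta\to0$. The result is
\[
\langle\Phi,v(t)-w\rangle=D\int_0^t\langle\Delta\Phi,v(t')\rangle\dd t' .
\]
Multiplying $e$ by a scalar separates the degrees, and polarization gives all symmetrized product test functions. Hence $v^{(n)}(t)=e^{tD\Delta}w^{(n)}$, with $D\ge\min c$.

\medskip\noindent\emph{Decay in the limit.} We claim that, uniformly in $n$ and $t\ge1$,
\[
\|v^{(n)}(t)\|^2\lesssim t^{-5/2}\|e^{\diam}w^{(n)}\|^2 .
\]
For $n=1$ both sides vanish. For $2\le n\le5$, the Fourier transform of $w^{(n)}$ is a smooth function on the hyperplane $\sum_ik_i=0$. It vanishes at the origin by neutrality, and so does its gradient, by permutation symmetry. This gives the factor $t^{-2-(n-1)/2}$. For $n\ge6$, fix $x_n=0$ and keep only the heat flow in $x_1,\dots,x_5$, which can only increase the norm. The claim follows from the $L^1$--$L^2$ bound in $\R^5$ and $\diam\ge\max_{i\le5}|x_i|$. Summing over $n$ at $t=K^2$ finishes the proof.
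\end{proof}

By Lemma \ref{lem:davies}, $\tn{S_{K^2\ell^2}w}_{K\ell}\le C\tn w_\ell$ with $C$ independent of $K$. Combining this with Lemma \ref{lem:step} by H\"older's inequality, we get for a large fixed $K$
\[
\tn{S_{K^2\ell^2}w}_{100K\ell}\le CK^{-2.475}\tn w_\ell\le(100K)^{-2.45}\tn w_\ell .
\]
We iterate this bound along the scales $\ell_n=(100K)^n\ell_0$, starting from $w=j$. The time needed to reach the scale $\ell_n$ is $O(\ell_n^2)$. Therefore
\begin{equation}\label{eq:decay}
\tn{S_tj}^2\lesssim t^{-2.45}\qquad(t\ge1).
\end{equation}

\subsection{Proof of Lemma \ref{lem:corr}}

Let $T=r^{1.95}$ and
\[
f_r=\int_0^TS_t^{(r)}j\dd t .
\]
Since $j=\cL^{(r)}\sum_{y=1}^{r+1}\eta_y$, we have $|f_r|\le r+1$ and $|\cL^{(r)}f_r|\lesssim1$. The function $f_r$ depends on the sites within distance $r+O(1)$ of the origin. This proves (a) and the statement on the support.

\medskip\noindent\emph{Proof of (b).} The cases $u=0,1$ are trivial. Let $p(t)=d_0+\nabla_0[\int_0^tS_{t'}j\dd t']$. By the spectral theorem and \eqref{eq:decay}, $p(t)$ has a limit $p(\infty)$ in $L^2(\mu_u)$, and
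\[
\|p(T)-p(\infty)\|_u^2\lesssim\int_T^\infty\tn{S_tj}^2\dd t\lesssim T^{-1.45}\le r^{-\beta}.
\]
By \eqref{eq:embed} and \eqref{eq:trunc} with $\delta=T^{-1/2}$, the norm $\|p_r-p(T)\|_u$ decays faster than any power of $r$. For local $h$ we have $E_u[c\,p(t)\nabla_0[h]]=-2\ip{S_tj,h}\to0$. So $p(\infty)$ is the minimizer in \eqref{eq:sigma}, and $E_u[cp_r^2]-\sigma(u)=E_u[c(p_r-p(\infty))^2]$. Both bounds follow.

\medskip\noindent\emph{Proof of (c).} The local function $z=j+\cL f_r$ is neutral, and $[cp_r]=[z]$. By \eqref{eq:trunc} it differs from $S_Tj$ by less than any power of $1/r$. Thus $\tn z^2\lesssim T^{-2.45}\le r^{-2-\beta}$. Define
\[
Z=\frac1r\sum_{0\le y<r}\tau_y\sum_B\hat z(B)\,\xi_{B-\min B}.
\]
Then $[Z]=[z]$, and $\|Z\|_u^2=\tn z^2/r$ because the terms with different $y$ are orthogonal. The function $Z$ depends on an interval $J$ of length $O(r)$ and has mean zero under all Bernoulli measures, so $P_JZ=0$. By \eqref{eq:P} there is a function $v$ of the sites in $J$ with $Z=\sum_y\nabla_yv$, summed over the bonds of $J$, and $\cE_J^0(v)\lesssim r^2\|Z\|_u^2$. The function $\theta=\sum_y\tau_{-y}\nabla_yv$ is odd at $0$ and satisfies
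\[
[\theta]=[z],\qquad\|\theta\|_u^2\lesssim r\,\cE^0_J(v)\lesssim r^2\tn z^2\lesssim r^{-\beta}.
\]
We take $\zeta_r=cp_r-\theta$.

\medskip\noindent\emph{Proof of (d).} Let $\Gamma=\frac12\sum_{|x|\le r}c_x(\nabla_xf_r)^2$. Testing $\cL^{(r)}f_r$ against $w^2f_r$ gives
\[
E[w^2\Gamma]\le\|f_r\|_\infty\|\cL^{(r)}f_r\|_\infty\|w\|^2+C\|f_r\|_\infty\,\cE_J^0(w)^{1/2}E[w^2\Gamma]^{1/2}.
\]
With \eqref{eq:P} we obtain $E[w^2\Gamma]\lesssim r^3\cE^0_J(w)$. The same bound holds for $\tau_y\Gamma$ when $-r\le y\le2r$. In $\tau_xp_r=d_x+\sum_y\nabla_x\tau_yf_r$, only $O(1)$ non-zero terms have $|x-y|>r$, and each is $O(r)$. By the Cauchy--Schwarz inequality,
\[
\frac1r\sum_{0\le x<r}\tau_xp_r^2\lesssim r^2+\sum_{-r\le y\le2r}\tau_y\Gamma .
\]
Another application of \eqref{eq:P} gives (d). \qed

\section{Coarse Graining}\label{sec:cg}

We work in any sector of a ring of length $L\ge1/\eps$. Let $r_\eps$ be the largest dyadic integer not exceeding $\eps^{-3/8}$, and let $p=p_{r_\eps}$. This choice gives
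\begin{equation}\label{eq:scales}
r_\eps^{-\beta}=o(\eps),\qquad\eps^2r_\eps^5\to0,\qquad\eps\,r_\eps^{5-\beta}\to0 .
\end{equation}
Define
\[
m^+=e^{sd_0^2}\cosh(\lambda p)-1,\qquad m^-=e^{sd_0^2}\big(1+\tfrac12\lambda^2p^2\big)-1,
\]
\[
\Phi^\pm(\psi)=-\cE(\psi)+\sum_xE\big[\psi\psi^x\,\tau_x(cm^\pm)\big].
\]
Conjugating \eqref{eq:tilted} with $e^{\lambda[f_{r_\eps}]}$ replaces $\lambda d_x$ by $\lambda\tau_xp$. The quadratic form of the conjugated operator is $\Phi^+$. Evaluating it at the positive eigenvector shows that
\begin{equation}\label{eq:upper}
\Lambda_{L,N}(\lambda,s)\le\sup_{\|\psi\|=1}\Phi^+(\psi).
\end{equation}
The form $\Phi^-$ will appear in the lower bound.

Given $0<\alpha\le1/8$, let $R$ be the dyadic integer with $\alpha\le\eps R<2\alpha$. Let $\bar\eta_x$ be the density in $[x,x+R)$, and put $W_R(u)=W(u)-\chi(u)W''(u)/(2R)$.

\begin{lemma}\label{lem:cg}
For fixed $\alpha$ and $\eps\to0$, uniformly in $L$, $N$ and real $\psi$ with $\|\psi\|=1$,
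\[
\Big|\Phi^\pm(\psi)+\cE(\psi)-\eps^2\sum_xE[\psi^2W_R(\bar\eta_x)]\Big|\le\big(C\sqrt\alpha+o(1)\big)\big(\cE(\psi)+\eps^3L\big).
\]
The constant $C$ does not depend on $\alpha$.
\end{lemma}

\subsection{Functions of the Local Density}

In the next lemma $R$ is a free parameter.

\begin{lemma}\label{lem:double}
Let $X$ be a function of $N_J$, where $|J|=n\ge4$ and $|X|\le A$. Let $v(u)=E_u[X]$, and let $h_R(k)$ be the mean of $X$ in the sector with $k$ particles on $R$ sites containing $J$. For $R\ge2n$,
\begin{equation}\label{eq:bern}
|h_R(k)-v(k/R)|\lesssim An/R .
\end{equation}
If in addition $R/n$ is a power of two, $R\le L$ and $\|\psi\|=1$, then
\begin{equation}\label{eq:double}
\Big|\sum_xE\big[\psi^2\big(\tau_xX-h_R(R\bar\eta_x)\big)\big]\Big|\lesssim An\Big(\sqrt{RL\,\cE(\psi)}+R^2\cE(\psi)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta$ be the centred second difference. The numbers $X(k)$ and $h_R(k)$ are the Bernstein coefficients of the polynomial $v$ in degrees $n$ and $R$. Differentiating $v$ twice gives
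\[
\Delta h_R(k)=\frac{n(n-1)}{R(R-1)}\,E[\Delta X(H+1)],\qquad0<k<R .
\]
Here $H$ is the number of particles on $n-2$ given sites when $k-1$ particles are placed on $R-2$ sites. A hypergeometric variable is a sum of independent Bernoulli variables \cite{VM}. Split this sum into two parts whose variances differ by at most $1/4$. Each part is unimodal, with largest probability $O((1+\mathrm{Var}\,H)^{-1/2})$. Putting one difference on each factor of the convolution, we see that the second difference of the law of $H$ has $\ell^1$ norm $O((1+\mathrm{Var}\,H)^{-1})$. For $R\ge2n$ we have $1+\mathrm{Var}\,H\gtrsim nk(R-k)/R^2$. Summation by parts now gives
\begin{equation}\label{eq:second}
|\Delta h_R(k)|\lesssim\frac{An}{R}\cdot\frac{R}{k(R-k)} .
\end{equation}

Both $\phi(k)=k\log k+(R-k)\log(R-k)$ and $-\log\binom Rk$ have second differences bounded below by a constant times $R/(k(R-k))$. Let $H'$ be binomial with parameters $R$ and $k/R$. Then $v(k/R)=E[h_R(H')]$. Bounding the relative entropy of two Bernoulli laws by their chi-square distance gives $E[\phi(H')]-\phi(k)\le1$. So \eqref{eq:bern} follows from Jensen's inequality for the convex functions $C(An/R)\phi\pm h_R$.

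Next consider two adjacent windows of length $R$ that contain $k$ and $M-k$ particles, and let
\[
Z(k)=\tfrac12h_R(k)+\tfrac12h_R(M-k)-h_{2R}(M).
\]
Given $M$, the variable $k$ has the law $\pi(k)\propto\binom Rk\binom R{M-k}$, and $Z$ has mean zero. The functions $Z$ and $I=\log(\max\pi/\pi)$ are symmetric about $M/2$, and $C(An/R)I\pm Z$ are convex by \eqref{eq:second}. Hence $|Z(k)-Z(k_0)|\le C(An/R)I(k)$, where $k_0$ is a mode of $\pi$. Convexity also gives $I(k_0+2y)\ge2I(k_0+y)$, and therefore
\[
E_\pi[e^{I/2}]=\max\pi\sum_ke^{-I(k)/2}\le4\max\pi\sum_ke^{-I(k)}=4 .
\]
With $w=An/R$, it follows that $\log E_\pi[e^{tZ}]\le Ct^2w^2$ whenever $|t|w\le1/C$. This also holds for $R=n$, since then $|Z|\le2A$.

We apply the entropy inequality and \eqref{eq:LSI} on the union $J'$ of the two windows, conditionally on $M$ and on the outside configuration. Optimizing in $t$ gives
\[
|E[\psi^2Z]|\lesssim\frac{An}{R}\Big(R\,\cE^0_{J'}(\psi)^{1/2}+R^2\cE_{J'}^0(\psi)\Big).
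\]
Each bond lies in at most $2R$ translates of $J'$. Summing over the translates, and then over the dyadic scales, proves \eqref{eq:double}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cg}}

Write $\cE=\cE(\psi)$, and fix a large dyadic $r_0$. The leading part of $cm^\pm$ is $\eps^2V$, where
\[
V=c\big(bd_0^2+\tfrac12a^2p^2\big)=V_0+\tfrac12a^2\sum_{r_0\le r<r_\eps}X_r,\qquad X_r=c\,(p_{2r}^2-p_r^2).
\]
The sum is over dyadic $r$, and $V_0$ is a fixed local function. For a given $r$ let $J=[-16r,16r)$ and $q_r=p_{2r}-p_r$, and denote the average over the translations by $0\le y<r$ by a bar. By \eqref{eq:ens} and Lemma \ref{lem:corr}(b),
\begin{equation}\label{eq:Pq}
P_J\overline{q_r^2}\lesssim r^{-\beta},\qquad|P_J\overline{X_r}|\lesssim r^{-\beta/2}.
\end{equation}
Decompose $\psi=P_J\psi+w$. By Lemma \ref{lem:corr}(d),
\begin{equation}\label{eq:wq}
E\big[w^2\,\overline{p_r^2+p_{2r}^2}\,\big]\lesssim r^4\cE_J^0(\psi).
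\end{equation}

\medskip\noindent\emph{Reduction to $V$.} We have $|m^\pm|\lesssim\eps^2r_\eps^4\to0$. Since $m^\pm$ is invariant under the exchange at $0$, replacing $\psi\psi^x$ by $\psi^2$ costs $o(\cE)$. Moreover,
\[
|cm^\pm-\eps^2V|\lesssim\eps^4(1+p^4)\lesssim\eps^4|\log\eps|^3\Big(1+\sum_rr^4q_r^2\Big).
\]
From \eqref{eq:Pq} and \eqref{eq:wq} we get $\sum_xE[\psi^2\tau_xq_r^2]\lesssim r^{-\beta}L+r^5\cE$. The total error is at most $C\eps^4|\log\eps|^3(r_\eps^{5/4}L+r_\eps^9\cE)$, which is $o(\eps^3L+\cE)$.

\medskip\noindent\emph{Projection onto the particle number.} We have
\[
E\big[\psi^2(\overline{X_r}-P_J\overline{X_r})\big]=2E\big[(P_J\psi)\,w\,\overline{X_r}\big]+E\big[w^2(\overline{X_r}-P_J\overline{X_r})\big].
\]
Since $|X_r|\lesssim|q_r|(|p_r|+|p_{2r}|)$, the bounds \eqref{eq:P}, \eqref{eq:Pq} and \eqref{eq:wq} show that this is
\[
O\big(r^{2-\beta/2}\cE_J^0(\psi)^{1/2}+r^4\cE_J^0(\psi)\big).
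\]
We sum over translations and over $r$, and multiply by $\eps^2$. By \eqref{eq:scales}, the error is at most
\[
C\sqrt{\eps\,r_\eps^{5-\beta}}\,\sqrt{\eps^3L\,\cE}+C\eps^2r_\eps^5\,\cE=o(\eps^3L+\cE).
\]
The function $V_0$ is treated in the same way, on a fixed window.

\medskip\noindent\emph{Passage to the scale $R$.} We apply Lemma \ref{lem:double} to $P_J\overline{X_r}$. By \eqref{eq:Pq} we have $An\lesssim r^{1-\beta/2}$, which is summable over dyadic $r$. So $V$ can be replaced by its canonical mean $h^V_R$ on windows of length $R$, with an error at most
\[
C\eps^2\big(\sqrt{RL\,\cE}+R^2\cE\big)\le C\sqrt\alpha\,(\eps^3L+\cE).
\]

It remains to identify $h_R^V$. For a fixed local function with mean $v$,
\[
R\big(h_R(k)-v(k/R)\big)+\tfrac12(\chi v'')(k/R)\to0
\]
uniformly in $k$, as one checks on products of occupation variables. For $X_r$, both terms are $O(r^{1-\beta/2})$: the first by \eqref{eq:bern}, and the second as its limit. Also $E_u[V]=W(u)+o(\eps)$ uniformly in $u$, by Lemma \ref{lem:corr}(b). Dominated convergence in $r$ gives
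\begin{equation}\label{eq:hV}
h_R^V(k)=W_R(k/R)+o(\eps)\qquad\text{uniformly in }k .
\end{equation}
This last step holds for any $R$ comparable to $1/\eps$, dyadic or not. \qed

\medskip
We shall use Lemma \ref{lem:cg} after subtracting a tangent line. For a reference density $\rho_*\to\rho$, let
\[
\Xi_R(u)=W(\rho_*)+W'(\rho_*)(u-\rho_*)-W_R(u).
\]
Since the number of particles is fixed,
\begin{equation}\label{eq:tangent}
\sum_xW_R(\bar\eta_x)=L\big(W(\rho_*)+W'(\rho_*)(N/L-\rho_*)\big)-\sum_x\Xi_R(\bar\eta_x).
\end{equation}
Taylor's formula gives
\begin{equation}\label{eq:Xi}
R\,\Xi_R\big(\rho_*+y\sqrt{\chi/R}\big)\to g(y^2-1),\qquad|\Xi_R(u)|\le C(a^2+|b|)\big((u-\rho_*)^2+R^{-1}\big),
\end{equation}
where the convergence is locally uniform and $C$ depends only on $c$. Under \eqref{eq:C} we also have, for $\rho_*$ close to $\rho$,
\begin{equation}\label{eq:Xipos}
\Xi_R(u)\ge\tfrac12\gamma(u-\rho_*)^2-C/R .
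\end{equation}

\section{The Gaussian Limit}\label{sec:gauss}

Let $I$ be a ring or an interval of length $\ell\to\infty$, and consider sectors whose densities tend to $\rho$. We use the notation of Section \ref{sec:quad}.

\begin{lemma}\label{lem:gauss}
Let $\vartheta>0$, let $A$ be of trace class, and let $z\in\R$. Suppose that the functions $\cU_\ell$ are bounded in $L^4$ and converge in law to $q_A+z$, jointly with the $Y(e_k)$. Suppose also that, for some $\delta_1>0$,
\begin{equation}\label{eq:coercive}
\vartheta\ell^2\cE_I(\psi)+E[\psi^2\cU_\ell]\ge\delta_1\ell^2\cE_I(\psi)-C\|\psi\|^2 .
\end{equation}
Then the minimum $\mathcal M_\ell$ of the left side over $\|\psi\|=1$ satisfies $\liminf\mathcal M_\ell\ge\vartheta\,\mathfrak e(A/\vartheta)+z$.
\end{lemma}

\begin{proof}
Let $\psi_\ell\ge0$ be a minimizer. Comparison with the constant function and \eqref{eq:coercive} show that $\mathcal M_\ell$ and $\ell^2\cE_I(\psi_\ell)$ are bounded. By \eqref{eq:LSI}, the functions $\psi_\ell^2$ are uniformly integrable. Pass to a subsequence along which $\mathcal M_\ell$ tends to its lower limit $\mathcal M$ and
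\[
\big(\psi_\ell,\ \cU_\ell,\ (Y(e_k))_k\big)\to\big(\psi',\ q_A+z,\ (y_k)_k\big)\qquad\text{in law}.
\]
Then $\psi'\ge0$ has second moment one. Hence $\psi=\mathbf E[\psi'\mid(y_k)_k]$ is not zero.

For a cylinder function $G$, \eqref{eq:SSEP} gives
\[
|\mathbf E[\psi\,\HH G]|=\lim D\ell^2|\cE^0_I(G,\psi_\ell)|\lesssim\mathbf E[G\,\HH G]^{1/2}.
\]
Cylinder functions are a core for $\HH$, so $\psi$ lies in its form domain. We test the eigenvalue equation of $\psi_\ell$ against $G_f$ and use Lemma \ref{lem:test}. Letting $\ell\to\infty$ and then $\delta\to0$, we find
\[
\mathbf E\big[\psi\,(\vartheta\HH+q_A+z)G\big]=\mathcal M\,\mathbf E[\psi G].
\]
By \eqref{eq:formbound} this identity extends, in the sense of forms, to $G=\psi$. The claim follows.
\end{proof}

For sliding windows the operator $A$ is a multiple of $A_\nu$, the convolution with $\nu^{-2}(\nu-|x|)_+$. It satisfies $0\le A_\nu\le1$ and tends strongly to the identity as $\nu\to0$. Consider a ring of length $\ell$ with $R/\ell\to\nu\in(0,1/4]$, and let $\rho_*$ be the density of the sector. The trace of $A_\nu$ on functions of mean zero is $\nu^{-1}-1$. Hence \eqref{eq:Xi} gives the convergence in law
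\begin{equation}\label{eq:ringpot}
\sum_x\Xi_R(\bar\eta_x)\to g\Big(\sum_{k,l}(A_\nu)_{kl}\,y_ky_l-\nu^{-1}\Big)=q_{gA_\nu}-g,
\end{equation}
jointly with the $Y(e_k)$ and with all moments bounded.

\section{The Trial States}\label{sec:trial}

We treat two cases together.
\begin{itemize}
\item[(R)] We have $\eps=1/L$. There is one cell, the whole ring, and $\ell=L$, $M=1$. The functions $e_1,\dots,e_K$ are smooth and orthonormal on the circle, with mean zero.
\item[(B)] We have $\eps L\to\infty$ and $W''<0$. The cells are intervals of length $\ell=\lfloor M/\eps\rfloor$, for a fixed $M>0$. The functions $e_1,\dots,e_K\in C_c^\infty(0,1)$ are orthonormal.
\end{itemize}
Let $G=\prod_kG_k(Y(e_k))$, where each $G_k$ is smooth, even, positive and constant near infinity, with $\mathbf E[G_k^2]=1$. Fix a local function $f$ and put
\[
\mathcal Q=\sum_{k=1}^K\Big(\frac{E_\rho[cp_f^2]}{2\chi}\,\|e_k'\|_2^2\,\mathbf E[(G_k')^2]+M^2g\,\mathbf E[(y_k^2-1)G_k^2]\Big).
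\]

\begin{lemma}\label{lem:trial}
Let $\eps\to0$ and $N/L\to\rho$. Then
\[
\liminf\frac{\Lambda_{L,N}(\lambda,s)-\eps^2L\,W(N/L)}{\eps^3L}\ge\begin{cases}g-\mathcal Q&\text{in case (R)},\\-M^{-3}\mathcal Q&\text{in case (B)}.\end{cases}
\]
\end{lemma}

In this section constants may depend on $\rho$, $M$, $G$, $e_k$ and $f$.

\subsection{The Drift Term}

Consider one cell $I$. In case (R) it carries the uniform measure of density $\rho_\ell=N/L$. In case (B) it carries $\mu_{\rho_\ell}$, where $\rho_\ell\to\rho$ will be chosen below. For large $\ell$, the function $\psi=G_f$ is bounded above and below by positive constants. We interpolate between its translates by setting
\[
F_{n+t}=(1-t)\,\tau_n\psi^2+t\,\tau_{n+1}\psi^2,\qquad n\in\Z,\quad0\le t\le1 .
\]
Let $\zeta=\zeta_{r_\eps}$ be given by Lemma \ref{lem:corr}(c) at the density $\rho_\ell$, and define
\[
\Theta F=\sum_x\tau_x\zeta\;\nabla_xF .
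\]
The next lemma says that $\Theta$ acts on $F_t$ as a translation.

\begin{lemma}\label{lem:drift}
There is $v\in\R$ such that $Z_t=\Theta F_t+v\,\partial_tF_t$ satisfies $E[Z_t\mid N_I]=0$ and
\[
|E[hZ_t]|\le o(1)\,\cE_I^0(h)^{1/2},
\]
uniformly in $h$ and $0<t<1$.
\end{lemma}

\begin{proof}
In case (B), $Z_t$ only involves sites far from the ends of $I$, so we may close $I$ to a ring to compute its conditional mean. In a sector of a ring, $\partial_tF_t$ has mean zero by translation invariance, and $E[\Theta F]=-2E[F\,[\zeta]]=0$ by \eqref{eq:odd}. This proves the first claim for any $v$.

For the second claim we may assume $E[h\mid N_I]=0$ and $\ell^2\cE_I^0(h)\le1$, so that $\|h\|\lesssim1$. We must show that $\ell E[hZ_t]\to0$. We give the computation for $\Theta\psi^2$. The one for $\Theta\tau_1\psi^2$ is the same, with the $e_k$ shifted by $1/\ell$.

If $u$ depends on $n\le\ell/8$ consecutive sites near the origin, then
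\begin{equation}\label{eq:var}
\Big\|\sum_xe_k'(x/\ell)\,\tau_xu\Big\|\lesssim\sqrt{n\ell}\,\|u\|_{\rho_\ell}.
\end{equation}
For the product measure this follows from independence and $\sum_xe_k'(x/\ell)=O(1)$. In case (R), split the centred sum into four arcs and use \eqref{eq:ens}.

Let $\Sigma=\sum_k|\sum_ye_k'(y/\ell)\tau_yf|$. Then $\Sigma\lesssim\ell$ and $\|\Sigma\|\lesssim\sqrt\ell$. From \eqref{eq:U} we have $|\psi-G|\lesssim\ell^{-3/2}\Sigma$ and, pointwise,
\begin{equation}\label{eq:gradpsi}
\nabla_x\psi^2=2GU_x\,\tau_xp_f+O\big(\ell^{-5/2}+\ell^{-3}\Sigma\big).
\end{equation}
Fix a large dyadic $r_1$. Since $\|\zeta-cp_{r_1}\|\lesssim r_1^{-\beta/2}$, we have $\|\Sigma\,\tau_x\zeta\|\lesssim r_1^2\sqrt\ell+r_1^{-\beta/2}\ell$. As $r_1$ is arbitrary, this norm is $o(\ell)$. Consequently, in $L^2$,
\begin{equation}\label{eq:Theta}
\ell\,\Theta\psi^2=\sum_k\partial_k(G^2)\,\frac{1}{\sqrt{\chi(\rho_\ell)\ell}}\sum_xe_k'(x/\ell)\,\tau_x(\zeta p_f)+o(1).
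\end{equation}

Now write $\zeta-cp_{r_1}=(\zeta-cp_{r_\eps})+\sum_{r_1\le r<r_\eps}c(p_{2r}-p_r)$ and apply \eqref{eq:var} to each term. This shows that $\zeta p_f$ can be replaced in \eqref{eq:Theta} by the fixed local function $u=cp_{r_1}p_f$, with an error $O(r_1^{(1-\beta)/2})$. Let $\bar u(\rho)=E_\rho[u]$. The density derivative of the mean of a function of $O(r)$ sites is at most $C\sqrt r$ times its $L^2$ norm. Hence
\[
v=\lim_{r_1\to\infty}\bar u'(\rho)
\]
exists.

Decompose $u=\bar u(\rho_\ell)+\bar u'(\rho_\ell)(\eta_0-\rho_\ell)+u^\circ$. The constant contributes $o(1)$ to \eqref{eq:Theta}. To treat $u^\circ$, take a window $J$ of large fixed length $n$. The function $h\,\partial_k(G^2)$ has Dirichlet form $O(\ell^{-2})$. By \eqref{eq:P}, replacing $u^\circ$ by $P_Ju^\circ$ changes the pairing with $h$ by $O(n^{3/2}/\ell)$. The mean of $u^\circ$ and its density derivative vanish at $\rho_\ell$, so $\|P_Ju^\circ\|_{\rho_\ell}\le C_{r_1}/n$. By \eqref{eq:var}, the contribution of $P_Ju^\circ$ is at most $C_{r_1}n^{-1/2}$. Letting $\ell$, $n$ and $r_1$ tend to infinity in this order, we obtain
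\[
\ell\,E[h\,\Theta\psi^2]=v\sum_kE\big[h\,\partial_k(G^2)\,Y(e_k')\big]+o(1).
\]

On the other hand, $\tau_1Y(e)=Y(e)-\ell^{-1}Y(e')+O(\ell^{-3/2})$, and $\tau_1$ changes $\psi-G$ by $O(\ell^{-3/2})$ in $L^2$. Therefore
\[
\ell\,\partial_tF_t=-\sum_k\partial_k(G^2)\,Y(e_k')+o(1)
\]
in $L^2$, and the leading terms of $Z_t$ cancel.
\end{proof}

\subsection{Proof of Lemma \ref{lem:trial}}

\noindent\emph{Construction.} For $0\le y\le L$, define a positive unit vector $\Psi_y$ in the sector $(L,N)$ by
\[
\Psi_y^2=\mathcal Z^{-1}\prod_{0\le i<\lfloor L/\ell\rfloor}F_{y+i\ell}.
\]
The factors depend on disjoint sets of sites, and no exchange affects two of them. By exchangeability, $\mathcal Z$ does not depend on $y$. Clearly $\Psi_L=\Psi_0$.

In case (B), let $\mathbb P$ be the probability measure proportional to $\prod_iF_{y+i\ell}\cdot\mu_{\rho_\ell}$. The cells are independent under $\mathbb P$, and each contains $\rho_\ell\ell+O(\sqrt\ell)$ particles on average. By continuity we can choose $\rho_\ell=N/L+O(\ell^{-1/2})$, independent of $y$, so that the mean total number is $N$. The measure with density $\Psi_y^2$ is $\mathbb P$ conditioned on this total.

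The particle numbers of the cells have variance of order $\ell$ and third absolute central moment $O(\ell^{3/2})$, and the number of cells diverges. The sites near the ends of the cells contribute an independent binomial variable with order $L$ trials. The local limit theorem for this binomial part and the central limit theorem for the rest give a local limit theorem for the total. It remains valid after a bounded number of cells is removed. Hence, on any bounded number of cells together with the leftover sites, the conditioned measure has a density with respect to $\mathbb P$ that is bounded and tends to one in probability, uniformly in $y$. We use this to evaluate all local expectations below.

\medskip\noindent\emph{A variational inequality.} Let $e^\varphi$ be the positive eigenvector of \eqref{eq:tilted}, so that $\Lambda_{L,N}=E[\Psi_y^2e^{-\varphi}\cL_{\lambda,s}e^\varphi]$. Put
\[
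h_y=\varphi-\lambda[f_{r_\eps}]-\log\Psi_y .
\]
Symmetrizing each term with respect to the exchange at $x$ gives
\[
\Lambda_{L,N}=-\cE(\Psi_y)+\sum_xE\Big[c_x\Psi_y\Psi_y^x\Big(e^{sd_x^2}\cosh\big(\lambda\tau_xp+\nabla_xh_y\big)-1\Big)\Big].
\]
We use $\cosh z\ge1+z^2/2$, and note that $\tau_xp$ and $\nabla_xh_y$ vanish when $d_x=0$. This gives
\begin{equation}\label{eq:lower}
\Lambda_{L,N}\ge\Phi^-(\Psi_y)+e^s\big(\lambda\,\mathcal B_y(h_y)+\tfrac12\cD_y(h_y)\big),
\end{equation}
where
\[
\mathcal B_y(h)=\sum_xE\big[\Psi_y\Psi_y^x\,\tau_x(cp)\,\nabla_xh\big],\qquad\cD_y(h)=\sum_xE\big[c_x\Psi_y\Psi_y^x(\nabla_xh)^2\big].
\]

\medskip\noindent\emph{The linear term.} We claim that, uniformly in $h$ and non-integer $y$,
\begin{equation}\label{eq:B}
\mathcal B_y(h)=v\,E[h\,\partial_y\Psi_y^2]+o\big(\sqrt{\eps L}\big)\,\cD_y(h)^{1/2}.
\end{equation}
Replacing $cp$ by $\zeta$ costs at most $C(Lr_\eps^{-\beta})^{1/2}\cD_y(h)^{1/2}$, which is admissible by \eqref{eq:scales}. Since $|\nabla_x\Psi_y|\lesssim\ell^{-3/2}\Psi_y$, replacing $\Psi_y\Psi_y^x$ by $\frac12(\Psi_y^2+(\Psi_y^x)^2)$ costs at most $C\ell^{-3}L^{1/2}\cD_y(h)^{1/2}$. By \eqref{eq:odd} and $[\zeta]=0$, what remains is
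\[
-E[h\,\Theta\Psi_y^2]=v\,E[h\,\partial_y\Psi_y^2]-\sum_iE\Big[h\,\frac{\Psi_y^2}{F_{y+i\ell}}\,Z_{y+i\ell}\Big],
\]
where $Z_{y+i\ell}$ is the appropriate translate of $Z_t$.

In the $i$th term, condition on the configuration outside the cell $I$. This fixes $N_I$ and the factor $\Psi_y^2/F_{y+i\ell}$. The conditional pairing of $h$ with $Z_{y+i\ell}$ is at most $\omega(N_I)$ times the square root of the conditional form $\cE^0_I(h)$, where $\omega(N_I)$ is the dual norm in that sector. Lemma \ref{lem:drift} says that $E[\omega(N_I)^2]\to0$ for the reference measure of the cell. There are $O(\eps L)$ cells, and $F_t$ is bounded above and below. The Cauchy--Schwarz inequality now gives \eqref{eq:B}.

The function $h_y$ depends on $y$ only through $-\frac12\log\Psi_y^2$. So $h_y\,\partial_y\Psi_y^2$ is a total derivative in $y$, and
\[
\int_0^LE[h_y\,\partial_y\Psi_y^2]\dd y=0 .
\]
We insert \eqref{eq:B} in \eqref{eq:lower}, complete the square in $\cD_y^{1/2}$, and average over $y$. The result is
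\begin{equation}\label{eq:avg}
\Lambda_{L,N}\ge\frac1L\int_0^L\Phi^-(\Psi_y)\dd y-o(\eps^3L).
\end{equation}

\medskip\noindent\emph{The energy.} We evaluate $\Phi^-(\Psi_y)$ by Lemma \ref{lem:cg} and \eqref{eq:tangent}, with $\rho_*=\rho_\ell$. The tangent term equals $LW(N/L)$ in case (R). In case (B) it is at least $LW(N/L)$, since $W$ is concave near $\rho$.

By convexity, $\cE(\sqrt{F_t})\le\cE(\psi)$. Recall that $\nabla_x\psi=U_x\tau_xp_f+O(\ell^{-2})$. The law of large numbers and the central limit theorem give
\[
\ell^2\cE(\psi)\to\frac{E_\rho[cp_f^2]}{2\chi}\sum_k\|e_k'\|_2^2\,\mathbf E[(G_k')^2].
\]
The mixed terms vanish because the $G_k$ are even. In particular $\cE(\Psi_y)\lesssim\eps^3L$.

Pass to a subsequence along which $R/\ell\to\nu$. In case (B) take $\alpha$ so small that no window meets the supports of two factors. By \eqref{eq:Xi}, the expectation of $\sum_x\Xi_R(\bar\eta_x)$ per cell tends to
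\[
g\sum_k\langle e_k,A_\nu e_k\rangle\,\mathbf E[(y_k^2-1)G_k^2],
\]
with $A_\nu$ acting on the real line. In case (R), \eqref{eq:ringpot} gives the same expression on the circle, minus $g$. The number of cells is $(1+o(1))\eps L/M$, and $\eps\ell\to M$. We insert these limits in \eqref{eq:avg} and let $\alpha\to0$. \qed

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}

Let $\eps=1/L$. For small $\delta_0$, either assumption of the theorem implies $4g>-4\pi^2D$, so Section \ref{sec:quad} applies on the circle. By \eqref{eq:ecircle}, formula \eqref{eq:ring} states that $L^2\Lambda_{L,N}-LW(N/L)$ tends to $g-\mathfrak e(g)$.

\medskip\noindent{\bf Lower bound.} In Lemma \ref{lem:trial}, case (R), take the first $K$ Fourier modes. Let $E_\rho[cp_f^2]$ tend to $\sigma$, and let the $G_k$ tend to the one-mode ground states in the Gaussian $H^1$ norm. Then $\mathcal Q\to\sum_{k\le K}\mathfrak e_{\omega_k}(g)$, and we let $K\to\infty$.

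\medskip\noindent{\bf Upper bound.} Let $\rho_*=N/L$ and $\cU_L=\sum_x\Xi_R(\bar\eta_x)$. Take $\alpha$ small and $\vartheta=1-C\sqrt\alpha$ with $C$ large enough. By \eqref{eq:upper}, Lemma \ref{lem:cg} and \eqref{eq:tangent},
\begin{equation}\label{eq:ringup}
L^2\Lambda_{L,N}-LW(N/L)\le-\inf_{\|\psi\|=1}\big(\vartheta L^2\cE(\psi)+E[\psi^2\cU_L]\big)+C\sqrt\alpha+o(1).
\end{equation}

We check \eqref{eq:coercive}. Under \eqref{eq:C}, it follows from \eqref{eq:Xipos}, which gives $\cU_L\ge-C/\alpha$. In the other case let $n=\lfloor L/2R\rfloor$. Then
\[
\sum_x(\bar\eta_x-\rho_*)^2\le\frac4L\sum_x\sum_{0\le i<n}R\,(\bar\eta_{x+iR}-\rho_*)^2 .
\]
By \eqref{eq:ens} and Hoeffding's inequality, the exponential of the inner sum has mean at most $C^{n+1}$. The entropy inequality and \eqref{eq:LSI} therefore give
\[
\sum_xE[\psi^2(\bar\eta_x-\rho_*)^2]\le CL^2\cE(\psi)+C/\alpha,
\]
with $C$ depending only on $c$. In view of \eqref{eq:Xi}, condition \eqref{eq:coercive} holds if $\delta_0$ is small, independently of $\alpha$.

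Along subsequences with $R/L\to\nu\in[\alpha,2\alpha]$, we may now apply Lemma \ref{lem:gauss} and \eqref{eq:ringpot}. The upper limit of \eqref{eq:ringup} is at most
\[
g-\inf_{\alpha\le\nu\le2\alpha}\vartheta\,\mathfrak e(gA_\nu/\vartheta)+C\sqrt\alpha .
\]
By \eqref{eq:cont} this tends to $g-\mathfrak e(g)$ as $\alpha\to0$, which proves \eqref{eq:ring}.

\medskip\noindent{\bf The first cumulants.} Perturbation theory for \eqref{eq:tilted} gives
\[
\partial_s\Lambda_{L,N}(0,0)=L\,E[cd_0^2],\qquad\partial_\lambda^2\Lambda_{L,N}(0,0)=\min_h\sum_xE\big[c_x(d_x+\nabla_xh)^2\big].
\]
In the minimum we may replace $d_x$ by $\tau_xp$. Since $[\zeta]=0$, the term linear in $h$ is then $2\sum_xE[\tau_x(cp-\zeta)\nabla_xh]$. Hence the minimum is $LE[cp^2]-O(Lr_\eps^{-\beta})$. It follows that
\[
\tfrac12a^2\partial_\lambda^2\Lambda_{L,N}(0,0)+b\,\partial_s\Lambda_{L,N}(0,0)=L\,E[V]+o(1).
\]
The last statement of the theorem is now \eqref{eq:hV} with $R=L$. \qed

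\section{Proof of Theorem \ref{thm:TL}}\label{sec:TL}

Condition \eqref{eq:C} implies $g>0$. In this section $\mathfrak e$ refers to the interval.

\medskip\noindent{\bf Lower bound.} In Lemma \ref{lem:trial}, case (B), let the $e_k$ approach $\sqrt2\sin(\pi kx)$ in $H_0^1(0,1)$. The Dirichlet eigenvalues coincide with the non-zero Neumann eigenvalues. Optimizing over $f$, $G_k$ and $K$ as before, we obtain
\[
\liminf\frac{\Lambda_{L,N}-\eps^2L\,W(N/L)}{\eps^3L}\ge-M^{-3}\mathfrak e(M^2g).
\]
By \eqref{eq:einterval}, the right side tends to the constant in \eqref{eq:TL} as $M\to\infty$.

\medskip\noindent{\bf Upper bound.} Fix $M$ and a large integer $m$. Let $\alpha=M/m$, $\ell=mR$, $\rho_*=N/L$ and $\vartheta=1-C\sqrt\alpha$. Since $\eps L\to\infty$, we have $\ell=o(L)$. After passing to a subsequence, $(\eps\ell)^2$ tends to some $t\in[M^2,4M^2]$.

Consider all $L$ intervals $I$ of length $\ell$ in the ring, and divide each into $m$ blocks of length $R$. Every bond lies in fewer than $\ell$ intervals, and every window of length $R$ occurs exactly $m$ times as a block. For $I=[z,z+\ell)$ let
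\[
\cU_I=(\eps\ell)^2\sum_{0\le i<m}R\,\Xi_R(\bar\eta_{z+iR}).
\]
Then, for $\|\psi\|=1$,
\begin{equation}\label{eq:bracket}
\vartheta\cE(\psi)+\eps^2\sum_xE[\psi^2\Xi_R(\bar\eta_x)]\ge\frac1{\ell^3}\sum_I\big(\vartheta\ell^2\cE_I(\psi)+E[\psi^2\cU_I]\big)\ge\frac L{\ell^3}\,\mathcal M_\ell .
\end{equation}
Here $\mathcal M_\ell$ is the smallest eigenvalue of the form $\vartheta\ell^2\cE_I+\cU_I$ among all sectors of $I$. The last step follows by conditioning on the configuration outside $I$.

The constant function in the sector with density closest to $\rho_*$ shows that $\mathcal M_\ell\le C_{M,m}$. By \eqref{eq:Xipos},
\[
\cU_I\ge\tfrac12\gamma M^2\,\frac{(N_I-\rho_*\ell)^2}{\ell}-C_{M,m}.
\]
Thus \eqref{eq:coercive} holds, and in a minimizing sector $(N_I-\rho_*\ell)/\sqrt{\chi\ell}$ stays bounded. We may assume that it converges to some $y_0$. Let $\Pi_m$ be the orthogonal projection onto the mean-zero step functions on $m$ equal subintervals of $[0,1]$. It has rank $m-1$. By \eqref{eq:Xi}, in the minimizing sectors
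\[
\cU_I\to q_{tg\Pi_m}+tg\,(y_0^2-1)
\]
in law, jointly with the $Y(e_k)$ and with bounded moments. Lemma \ref{lem:gauss} gives
\[
\liminf\mathcal M_\ell\ge\vartheta\,\mathfrak e(tg\Pi_m/\vartheta)-tg .
\]
Combining this with \eqref{eq:upper}, Lemma \ref{lem:cg}, \eqref{eq:tangent} and \eqref{eq:bracket}, we find
\[
\limsup\frac{\Lambda_{L,N}-\eps^2L\,W(N/L)}{\eps^3L}\le\sup_{M^2\le t\le4M^2}\frac{tg-\vartheta\,\mathfrak e(tg\Pi_m/\vartheta)}{t^{3/2}}+C\sqrt{\frac Mm}\,.
\]
As $m\to\infty$, we have $\vartheta\to1$ and $\Pi_m\to\mathrm{Id}$ strongly. By \eqref{eq:cont}, the right side tends to the supremum of $t^{-3/2}(tg-\mathfrak e(tg))$ over the same range of $t$. By \eqref{eq:einterval}, this converges as $M\to\infty$ to
\[
\frac{4g^{3/2}}{3\pi\sqrt D}=\frac{\sqrt2}{3\pi}\,\frac{|\chi W''|^{3/2}}{\sqrt D}.
\]
Together with the lower bound, this proves \eqref{eq:TL}. \qed

\end{document}
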